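\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\rd}{{\rm d}}

\begin{document}

\title{\textbf{\Large The Laplacian on simply connected manifolds with pinched
negative curvature.\\ Gaps in the spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the essential spectrum of the Laplacian on a
Cartan-Hadamard manifold with pinched negative curvature need not be a
half-line, however good the pinching is. We distinguish a low-energy and a
high-energy range. In the first one, and in every dimension $n\ge2$, any closed
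subset of a short interval ending at $(n-1)^2/4$ can be prescribed, and the
universal cover of a closed, almost hyperbolic manifold can have any finite
number of gaps.

In the second range we prove that any finite set of energies can be removed from
the spectrum of the hyperbolic plane by a conformal change of metric which is
uniformly as small as we please, together with any given number of derivatives.
Hence curvature pinching does not bound the height at which gaps occur. The proof
passes to a weighted problem in the Euclidean plane and reduces it to infinitely
many one-dimensional channels, which are closed simultaneously.
\end{abstract}

\section{Introduction and outline of results}

We study the $L^2$ spectrum $\sigma(g)$ and the essential spectrum $\ess(g)$ of
the operator $-\Delta_g$ on a complete, simply connected Riemannian manifold
$(M,g)$ of dimension $n\ge2$ whose sectional curvatures are \emph{pinched}:
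\begin{equation}\label{pinch}
-\kappa_2^2\le K\le-\kappa_1^2,\qquad 0<\kappa_1<\kappa_2 .
\end{equation}
For hyperbolic space $(\HH^n,g_0)$ both sets are equal to $[\lambda_0,\infty)$,
where $\lambda_0:=(n-1)^2/4$. Under \eqref{pinch}, the bottom of $\sigma(g)$ lies
between $\kappa_1^2\lambda_0$ and $\kappa_2^2\lambda_0$, by the theorems of
McKean \cite{McK} and Cheng \cite{Ch}. Much less is known above the bottom, and
the first question there is whether $\ess(g)$ is connected. The problem of
finding geometric hypotheses that guarantee this is raised in \cite{CL}; see also
\cite{LP}, where gaps are discussed in connection with a question of Yau on the
nature and stability of the spectrum. The earlier results fall into three groups.

$\bullet$ The essential spectrum of a Cartan-Hadamard manifold is a half-line if
the curvature tends to a negative constant at infinity \cite{Do}, and more
generally if the mean curvature of large spheres has a finite limit \cite{Ku}.
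Ballmann, Mukherjee and Polymerakis \cite{BMP} obtain a half-line for two further
special classes of Cartan-Hadamard manifolds.

$\bullet$ If no sign is imposed on the curvature, covering manifolds can have
many gaps \cite{DH,Po,LP,Kh}. The most general statement is due to Schoen and
Tran \cite{ST}: every noncompact covering of a closed manifold has a lifted
metric with as many gaps as desired. Their metrics contain almost complete round
spheres, attached by thin necks.

$\bullet$ If simple connectivity is dropped, gaps are compatible with
\eqref{pinch}. Lott \cite{Lo} constructed surfaces of \emph{finite area}, with
curvature arbitrarily close to $-1$, having infinitely many gaps. They are
produced by a cusp, where the problem is one-dimensional.

\medskip

To our knowledge, the following two questions were left open.
\begin{enumerate}[(Q1)]
\item Is $\ess(g)$ connected when $M$ is simply connected and \eqref{pinch} holds?
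Is it so at least when $M$ covers a closed manifold, or when $\kappa_2/\kappa_1$
is close to $1$?
\item Does $\sigma(g)$ contain a half-line $[E_0,\infty)$ with $E_0$ depending
only on $n,\kappa_1,\kappa_2$? A natural candidate is Cheng's bound
$E_0=\kappa_2^2\lambda_0$.
\end{enumerate}
We answer (Q1) negatively in every dimension, and (Q2) negatively in dimension two.

\medskip
\noindent{\bf Notations.} A \emph{gap} is a bounded connected component of
$\R\setminus\ess(g)$. The symbols $\Delta$, $\nabla$, $d$, $B(p,r)$ refer to
$g_0$, and $\|f\|_{C^\ell}:=\max_{j\le\ell}\sup|\nabla^jf|$. Throughout, $\ell\ge2$
is an integer and $\varepsilon\in(0,1/2]$. All our metrics have the form
\begin{equation}\label{close}
g=\rho\,g_0,\qquad \rho\in C^\infty(\HH^n),\qquad \|\rho-1\|_{C^\ell}\le\varepsilon .
\end{equation}
They are complete, and their sectional curvatures satisfy $|K+1|\le C_n\,\varepsilon$.

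\subsection{Description of the results}

\noindent{\bf Low-energy range.} Just below $\lambda_0$ the essential spectrum has
no structure at all: for every closed subset $F$ of a short interval
$[\lambda_0-\gamma,\lambda_0]$ there is a metric \eqref{close} with
$$\ess(g)=F\cup[\lambda_0,\infty).$$
Moreover, every closed hyperbolic manifold has a finite cover with a metric of
this kind whose universal cover has $N$ gaps, for any given $N$. The construction
uses distant wells, as is classical for Schr\"odinger operators \cite{Kl}. It is
the simpler part of the paper.

\medskip

\noindent{\bf High-energy range.} Wells cannot remove points of
$(\lambda_0,\infty)$ from the spectrum. Our main result is that this can
nevertheless be done when $n=2$: for arbitrary $1/4<E_1<\dots<E_N$ there is a
metric \eqref{close} for which these numbers lie in $N$ different gaps.

In horocyclic coordinates, $E\notin\sigma(g)$ means that the operator
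$$-\partial_y^2-e^{2y}\partial_x^2+\tfrac14-E\rho$$
is invertible on $L^2(\R^2)$. If $\rho$ depends on $y$ only, the Fourier transform
in $x$ splits it into ordinary differential operators. A periodic $\rho$ opens a
gap in their essential spectra. This is the mechanism of \cite{Lo}, where only the
zero frequency matters. On the plane all frequencies are present, and eigenvalues
can cross the gap along geometric progressions of frequencies $k$. Each crossing
is a channel that carries waves along a horocycle.

We close the channel $k$ by a term proportional to $\cos(2kx)$, which couples the
frequencies $k$ and $-k$. For a single channel this is the familiar instability of
Peierls \cite{Pe}. Here infinitely many such terms are needed, and they may couple
\emph{different} channels resonantly. The main point is to give them a truncation
of the profile $e^{2y}$. This is precisely the weight for which different channels
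are orthogonal, so no arithmetic information on the frequencies is required.

\medskip

\noindent{\bf Organization of the paper.} Section \ref{sec:pre} collects the
tools. The low-energy results are stated in Section \ref{sec:low} and proved in
Section \ref{sec:lowproof}. Sections \ref{sec:high} and \ref{sec:highproof} do the
same for the high-energy range. Section \ref{sec:com} lists what remains open. In
particular, we do not construct a single manifold with gaps at arbitrarily high
energies.

\section{Preliminaries}\label{sec:pre}

\subsection{Spectra and quasimodes}\label{sec:qm}

If $g$ is complete, $-\Delta_g$ is self-adjoint on $\{u\in L^2:\Delta_gu\in L^2\}$
and $C_c^\infty$ is a core. A real number $E$ is outside $\sigma(g)$ (resp.\
$\ess(g)$) if and only if $-\Delta_g-E$ is invertible (resp.\ Fredholm). We call
$u\in C_c^\infty\setminus\{0\}$ a \emph{$\tau$-quasimode at $E$} if
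$\|(\Delta_g+E)u\|\le\tau\|u\|$ in $L^2(g)$. Every $E\in\sigma(g)$ has
$\tau$-quasimodes for all $\tau>0$. Conversely, if there are infinitely many
$\tau$-quasimodes at $E$ with disjoint supports, then $\ess(g)$ meets
$[E-\tau,E+\tau]$.

We shall also use that, for bounded operators $A$ and $B$, the operator $1+AB$ is
invertible (resp.\ Fredholm) if and only if $1+BA$ is.

\subsection{The change of variables}

\begin{lem}\label{lem:conf}
Let $g$ satisfy \eqref{close}, and set $\omega:=\rho^{(n-2)/4}$ and
$$V_{\rho,E}:=\frac{\Delta\omega}{\omega}-E\,(\rho-1).$$
Then $-\Delta_g-E$ is invertible, or Fredholm, if and only if
$-\Delta+V_{\rho,E}-E$ has the same property on $L^2(\HH^n)$. Moreover, with
$v=\omega u$,
\begin{equation}\label{form}
\int\big(|\nabla_g u|_g^2-Eu^2\big)\,\rd{\rm vol}_g
=\int\big(|\nabla v|^2+(V_{\rho,E}-E)v^2\big)\,\rd{\rm vol}_{g_0}.
\end{equation}
\end{lem}

\begin{proof}
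We have $\Delta_gu=\rho^{-1}\omega^{-2}\operatorname{div}(\omega^2\nabla u)
=\rho^{-1}\omega^{-1}\big(\Delta(\omega u)-u\Delta\omega\big)$, whence
$$(-\Delta_g-E)u=\rho^{-1}\omega^{-1}\big(-\Delta+V_{\rho,E}-E\big)(\omega u).$$
The functions $\rho^{\pm1}$, $\omega^{\pm1}$ and $V_{\rho,E}$ are bounded, and
$\rd{\rm vol}_g=\rho\,\omega^2\,\rd{\rm vol}_{g_0}$. Both claims follow.
\end{proof}

\subsection{The resolvent of hyperbolic space}

For $E<\lambda_0$ the operator $R_E:=(-\Delta-E)^{-1}$ has a positive kernel
$G_E(d(x,x'))$, which increases with $E$. The function $G_E$ solves
$G''+(n-1)\coth r\,G'+EG=0$ and is square integrable at infinity for the
hyperbolic volume. Therefore $G_E(r)$ is asymptotic to a positive multiple of
$e^{-s(E)r}$, with $s(E)=\frac{n-1}2+\sqrt{\lambda_0-E}$.

\begin{lem}\label{lem:tail}
Let $E'<\lambda_0$. There is a function $\theta(D)$, tending to $0$ as
$D\to\infty$, such that any operator whose kernel is bounded in modulus by
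$G_{E}(d)\,1_{\{d\ge D\}}$ for some $E\le E'$ has norm at most $\theta(D)$ on
$L^2(\HH^n)$.
\end{lem}

\begin{proof}
Fix $E''\in(E',\lambda_0)$ and let $\theta_0(D):=\sup_{r\ge D}G_{E'}(r)/G_{E''}(r)$.
This tends to $0$, since $s(E')>s(E'')$. The kernel is dominated by
$\theta_0(D)\,G_{E''}$, so we can take $\theta=\theta_0/(\lambda_0-E'')$.
\end{proof}

\section{Statement of the results in the low-energy range}\label{sec:low}

In this section and the next, $n\ge2$, $\ell$ and $\varepsilon$ are fixed, and
$\gamma=\gamma(n,\ell,\varepsilon)>0$ is the constant given by Lemma
\ref{lem:well} below.

\begin{thm}[Prescribed essential spectrum]\label{thm:F}
For every closed set $F\subset[\lambda_0-\gamma,\lambda_0]$ there is a metric
\eqref{close} on $\HH^n$ such that $\ess(g)=F\cup[\lambda_0,\infty)$.
\end{thm}

\begin{thm}[Universal covers]\label{thm:cover}
Let $X$ be a closed hyperbolic $n$-manifold. Let $\tau>0$ and
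$$\lambda_0-\gamma\le e_1<\dots<e_N<e_{N+1}:=\lambda_0 .$$
Then some finite cover of $X$ has a metric whose lift $g$ to $\HH^n$ satisfies
\eqref{close} and the following two properties: $\ess(g)$ meets each of the
intervals $(e_i-\tau,e_i+\tau)$, $1\le i\le N+1$, and
$\sigma(g)\cap(-\infty,\lambda_0)$ is contained in their union. In particular, for
small $\tau$ there are at least $N$ gaps.
\end{thm}

\begin{rem}\rm
\begin{enumerate}[i)]
\item One may take for $F$ a Cantor set, or a sequence converging to $\lambda_0$.
Thus $\ess(g)$ can have infinitely many gaps and isolated points.
\item Theorem \ref{thm:cover} is a negatively curved counterpart of
\cite[Theorem 1.3]{ST}. The price for the pinching is the passage to a finite
cover of the base.
\item All these gaps lie below $\lambda_0$, so they say nothing about (Q2).
\end{enumerate}
\end{rem}

\section{Proofs in the low-energy range}\label{sec:lowproof}

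Fix $\zeta\in C^\infty(\R)$ with $0\le\zeta\le1$, $\zeta=1$ on $(-\infty,1/2]$ and
$\zeta=0$ on $[1,\infty)$. The covariant derivatives of $d(\cdot,p)$ are bounded
outside $B(p,1)$. Hence $\|\zeta(d(\cdot,p)/L)\|_{C^\ell}\le C_\zeta$ for all $L\ge2$,
with $C_\zeta$ independent of $L$. The \emph{well} with centre $p$ and parameter
$t\in[0,1]$ is the weight
$$\rho_{t,p}:=1+t\,\frac{\varepsilon}{C_\zeta}\,\zeta\!\left(\frac{d(\cdot,p)}{L}\right).$$
We write $g_t:=\rho_{t,p}\,g_0$ and $\Lambda(t):=\inf\sigma(g_t)$. The choice of
$p$ is immaterial.

\begin{lem}[Wells with one eigenvalue]\label{lem:well}
There exist $L\ge2$, $\gamma>0$ and a compact interval $I\subset[0,1]$ such that
$\Lambda$ is continuous, $\Lambda(I)\supset[\lambda_0-\gamma,\lambda_0]$, and
$$\sigma(g_t)=\{\Lambda(t)\}\cup[\lambda_0,\infty)\qquad\forall t\in I .$$
\end{lem}

\begin{proof}
The potentials of Lemma \ref{lem:conf} have compact support, so
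$\ess(g_t)=[\lambda_0,\infty)$ by Weyl's theorem. Comparing Rayleigh quotients
shows that $\Lambda$ is continuous, and $\Lambda(0)=\lambda_0$. On $B(p,L/2)$ we
have $g_1=(1+\varepsilon/C_\zeta)\,g_0$, and the first Dirichlet eigenvalue of this
ball for $g_0$ tends to $\lambda_0$ as $L\to\infty$. We can therefore fix $L$ so
that $\Lambda(1)<\lambda_0$. Let $t_0<1$ be the largest $t$ with
$\Lambda(t)=\lambda_0$.

Let $Q_t(v)$ be the right-hand side of \eqref{form} for $\rho=\rho_{t,p}$ and
$E=\lambda_0$. Since $Q_{t_0}\ge0$, its Euler equation has a positive solution
$\varphi$ on $\HH^n$ \cite[Theorem 1]{FS}, and
$Q_{t_0}(v)=\int\varphi^2|\nabla(v/\varphi)|^2$ for $v\in C_c^\infty$. As in
\cite{PT}, the Poincar\'e inequality on $B:=B(p,L)$ gives $c>0$ such that
$$Q_{t_0}(v)\ge c\int_Bv^2\qquad\text{for all } v\in H^1(\HH^n)\ \text{with}\ \int_B\frac v\varphi=0 .$$
The potentials in $Q_t$ and $Q_{t_0}$ agree outside $B$, and they differ by at
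most $c$ if $t\in I:=[t_0,t_1]$ with $t_1>t_0$ close enough to $t_0$. For such $t$
the form $Q_t$ is nonnegative on a subspace of codimension one. Hence
$-\Delta_{g_t}$ has at most one eigenvalue below $\lambda_0$. It remains to set
$\gamma:=\lambda_0-\Lambda(t_1)>0$.
\end{proof}

We now superpose wells. Given parameters $t_j\in I$ and centres $p_j$ at mutual
distances larger than $2L$, set
\begin{equation}\label{many}
\rho:=1+\sum_j(\rho_{t_j,p_j}-1),\qquad g:=\rho\,g_0 .
\end{equation}
The supports are disjoint, so \eqref{close} holds. Let $\chi_j$ be the indicator
function of $B(p_j,L)$ and let $V_j$ be the potential of Lemma \ref{lem:conf} for
the $j$-th well, so that $V_{\rho,E}=\sum_jV_j$. For $E<\lambda_0$ define
$$A_E:=\sum_jV_jR_E\chi_j,\qquad A'_E:=\sum_{i\ne j}V_iR_E\chi_j .$$

\begin{lem}[Decoupling]\label{lem:dec}
A number $E<\lambda_0$ is outside $\sigma(g)$ (resp.\ $\ess(g)$) if and only if
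$1+A_E+A_E'$ is invertible (resp.\ Fredholm). Moreover, let $\mathcal C$ be a
compact subset of $\{(t,E):t\in I,\ E<\lambda_0,\ E\ne\Lambda(t)\}$. If
$(t_j,E)\in\mathcal C$ for all $j$, then $1+A_E$ is invertible, and the norm of its
inverse is bounded by a constant depending only on $\mathcal C$.
\end{lem}

\begin{proof}
Let $V:=V_{\rho,E}$ and $\chi:=\sum_j\chi_j$. Then
$-\Delta+V-E=(1+\chi VR_E)(-\Delta-E)$ and $VR_E\chi=A_E+A_E'$. The first claim
follows from Lemma \ref{lem:conf} and Section \ref{sec:qm}.

Applied to a single well, this claim and Lemma \ref{lem:well} show that
$1+V_jR_E\chi_j$ is invertible when $E\neq\Lambda(t_j)$. Up to an isometry of
$\HH^n$, this operator depends only on $(t_j,E)$, and it does so continuously in
norm. Its inverse is thus bounded on $\mathcal C$. Finally, $1+A_E$ is the direct
sum of the restrictions of these operators to the spaces $L^2(B(p_j,L))$ and of
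the identity on the orthogonal complement.
\end{proof}

\subsection{Sparse wells: Theorem \ref{thm:F}}

\begin{proof}[Proof of Theorem \ref{thm:F}]
We may assume $\lambda_0\in F$. Choose a sequence $t_j\in I$, in which every value
is repeated infinitely often, such that $\{\Lambda(t_j)\}$ is a dense subset of
$F$. Choose centres with $d(p_i,p_j)\ge2L+\max\{i,j\}$ for $i\ne j$, and define
$g$ by \eqref{many}.

Let $E<\lambda_0$, $E\notin F$. Lemma \ref{lem:dec} applies with
$\mathcal C=\{t\in I:\Lambda(t)\in F\}\times\{E\}$, so $1+A_E$ is invertible. Each
term of $A'_E$ has a bounded, compactly supported kernel and is therefore compact.
By Lemma \ref{lem:tail}, the sum of the terms with $\max\{i,j\}>J$ has norm at
most $\|V_{\rho,E}\|_\infty\,\theta(J)$, which tends to $0$. Hence $A_E'$ is
compact and $E\notin\ess(g)$.

Conversely, let $t$ be one of the values $t_j$. Any quasimode of $g_t$ can be
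transplanted by an isometry to $p_j$, for all large $j$ with $t_j=t$, without
meeting the other wells. Hence $\sigma(g_t)\subset\ess(g)$. Since $\ess(g)$ is
closed, it contains $F\cup[\lambda_0,\infty)$.
\end{proof}

\subsection{Periodic wells: Theorem \ref{thm:cover}}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Choose $t_i\in I$ with $\Lambda(t_i)=e_i$ for $1\le i\le N$, and let $D$ be large.
Write $X=\Gamma\backslash\HH^n$. The group $\Gamma$ is finitely generated and
linear, hence residually finite by Malcev's theorem, and it has only finitely many
conjugacy classes of bounded translation length. So it has a normal subgroup
$\Gamma'$ of finite index whose nontrivial elements move every point by at least
$2N(2L+D)$.

Take points $p_1,\dots,p_N$ spaced $2L+D$ apart on a geodesic. Put a well with
parameter $t_i$ at each point of the orbit $\Gamma'p_i$. All centres are at mutual
distances at least $2L+D$, and the metric \eqref{many} descends to
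$\Gamma'\backslash\HH^n$.

Let $S$ be the compact set of all $E\in[0,\lambda_0-\tau]$ with $|E-e_i|\ge\tau$
for every $i$. By Lemma \ref{lem:dec}, $\|(1+A_E)^{-1}\|$ is bounded for $E\in S$,
independently of $D$. By Lemma \ref{lem:tail}, $\|A'_E\|\le C\,\theta(D)$ for
$E\in S$. Hence $S\cap\sigma(g)=\emptyset$ if $D$ is large.

Finally, fix a $\tau/2$-quasimode of $g_{t_i}$ at $e_i$ for each $i\le N$, and one
of $g_{t_1}$ at $\lambda_0$. For large $D$ they are supported within distance
$L+D$ of the centre of the well, so they are quasimodes of $g$. Their
$\Gamma'$-translates show that $\ess(g)$ meets every interval
$(e_i-\tau,e_i+\tau)$.
\end{proof}

\section{Statement of the results in the high-energy range}\label{sec:high}

From now on $n=2$, so that $\lambda_0=1/4$.

\begin{thm}[Gaps at prescribed energies]\label{thm:main}
Let $1/4<E_1<\dots<E_N$. For every $\ell$ and $\varepsilon$ there is a metric
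\eqref{close} on $\HH^2$ such that none of $E_1,\dots,E_N$ belongs to $\sigma(g)$,
and these numbers lie in $N$ different gaps.
\end{thm}

\begin{cor}[Pinching does not bound the height of the gaps]\label{cor:main}
For all $0<\kappa_1<\kappa_2$, $E_0>0$ and $N\in\mathbb N$ there is a complete,
simply connected surface satisfying \eqref{pinch} which has at least $N$ gaps
contained in $(E_0,\infty)$. Its spectrum does not contain $[E_0,\infty)$.
\end{cor}

The corollary follows by fixing $\kappa\in(\kappa_1,\kappa_2)$, applying the
theorem to $N+1$ energies larger than $E_0/\kappa^2$ with $\varepsilon$ small, and
passing to the metric $\kappa^{-2}g$.

\begin{rem}\rm
\begin{enumerate}[i)]
\item The numbers $\ell$ and $\varepsilon$ are independent of the energies. So the
answer to (Q2) remains negative if $E_0$ is also allowed to depend on bounds for
finitely many derivatives of the curvature.
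\item By Lemma \ref{lem:conf}, the condition $E_i\notin\sigma(\rho g_0)$ is stable
under uniformly small changes of $\rho$. Thus it holds on an open set of weights
that has $\rho\equiv1$ in its closure.
\item In Euclidean space, gaps at high energy have been obtained for potentials
that are sums of functions of one coordinate \cite{DFG}. Here the factor $e^{2y}$
in front of $\partial_x^2$ makes the analogous separable perturbation unbounded.
This is why it has to be truncated below, at a different height for each frequency.
\end{enumerate}
\end{rem}

\section{Proofs in the high-energy range}\label{sec:highproof}

We use coordinates $(x,y)\in\R^2$ in which $g_0=\rd y^2+e^{-2y}\rd x^2$. Then
$\Delta=\partial_y^2-\partial_y+e^{2y}\partial_x^2$, and the substitution
$u=e^{y/2}v$ is unitary from $L^2(\HH^2)$ onto $L^2(\R^2)$. By Lemma
\ref{lem:conf}, $E\notin\sigma(\rho g_0)$ if and only if
\begin{equation}\label{T}
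T:=-\partial_y^2-e^{2y}\partial_x^2+\tfrac14-E\rho
\end{equation}
is invertible on $L^2(\R^2)$. We look for $\rho$ in the form
$$\rho(x,y)=\rho_0(y)+\delta\,W(x,y).$$
The vector fields $\partial_y$ and $e^y\partial_x$ form an orthonormal frame with
constant connection coefficients. So $\|f\|_{C^\ell}$ is controlled by the suprema
of the derivatives of $f$ of order at most $\ell$ along these fields. We put
$\mathcal E:=\{E_1,\dots,E_N\}$.

\subsection{The periodic weight}

The following lemma is a version of a classical argument for Hill's equation; see
\cite{Mo}.

\begin{lem}\label{lem:hill}
There is a smooth periodic function $\rho_0(y)$, with
$\|\rho_0-1\|_{C^\ell}\le\varepsilon/2$, such that the operator
$$h_E:=-\frac{\rd^2}{\rd y^2}+\frac14-E\rho_0$$
is invertible on $L^2(\R)$ for every $E\in\mathcal E$.
\end{lem}

\begin{proof}
Invertibility is stable under uniformly small changes of $\rho_0$. It is therefore
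enough to fix $E$, start from any smooth periodic $\rho_0$, and make $h_E$
invertible by an arbitrarily $C^\ell$-small periodic perturbation. We are free to
replace the period by a multiple. Recall that $h_E$ is invertible if and only if
the monodromy matrix of $h_Eu=0$ has trace outside $[-2,2]$, see \cite{Ea}.

We first add a constant $s$ to $\rho_0$. The trace is a nonconstant entire function
of $s$. If it leaves $[-2,2]$ for arbitrarily small real $s$, we are done.
Otherwise it equals $2\cos(\pi r)$, with $r\in\mathbb Q\cap(0,1)$, for some
arbitrarily small $s$, and then the monodromy has finite order. We may thus assume
that $\rho_0$ and all solutions of $h_Eu=0$ have a common period $P$.

Let $u_1,u_2$ be the solutions with initial data $(1,0)$ and $(0,1)$ at $y=0$. The
functions $u_1^2$, $u_1u_2$, $u_2^2$ are linearly independent. So some linear
combination $w$ of them satisfies $\int_0^Pwu_1u_2=1$ and
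$\int_0^Pwu_1^2=\int_0^Pwu_2^2=0$. By variation of constants, the monodromy for the
weight $\rho_0+sw$ is
$$\mathsf M(s)=\mathrm{Id}+sE\int_0^Pw\begin{pmatrix}u_1u_2&u_2^2\\-u_1^2&-u_1u_2\end{pmatrix}\rd y+O(s^2)
=\mathrm{Id}+sE\begin{pmatrix}1&0\\0&-1\end{pmatrix}+O(s^2).$$
Since $\det\mathsf M(s)=1$, we get
$\operatorname{tr}\mathsf M(s)=2-\det(\mathsf M(s)-\mathrm{Id})=2+E^2s^2+O(s^3)$.
This exceeds $2$ for small $s\ne0$.
\end{proof}

We fix such a $\rho_0$, denote its period by $P$, and set $q:=e^P$.

\subsection{The channels}

Fix $E\in\mathcal E$. For $\xi\ne0$ consider the self-adjoint operator
$$h(\xi):=h_E+\xi^2e^{2y}$$
on $L^2(\R)$, with form domain $H^1(\R)\cap L^2(e^{2y}\rd y)$. Let $T_0$ be the
operator \eqref{T} with $\rho=\rho_0$. The Fourier transform in $x$ turns $T_0$
into the direct integral of the operators $h(\xi)$. We define
$$\K_E:=\{k>0:\ 0\in\sigma(h(k))\}.$$

\begin{lem}\label{lem:chan}
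We have $q\,\K_E=\K_E$, and $\K_E\cap[1,q)$ is finite. There are constants
$c_0,C_0>0$ and $\eta_0\in(0,1)$ such that the intervals $|\xi-k|\le\eta_0k$,
$k\in\K_E$, are disjoint and the following properties hold.
\begin{enumerate}[(i)]
\item For $\xi=k(1+\nu)$ with $k\in\K_E$ and $|\nu|\le\eta_0$, the spectrum of
$h(\xi)$ in $(-c_0,c_0)$ consists of one simple eigenvalue $\mu(\xi)$. It has a
real normalized eigenfunction $\psi_\xi$, continuous in $\xi$, such that
$\psi_{q\xi}(y)=\psi_\xi(y+P)$ and
$$|\mu(\xi)-v_k\nu|\le C_0\nu^2,\qquad\|\psi_\xi-\psi_k\|_{L^2}\le C_0|\nu|,
\qquad v_k:=2k^2\!\int e^{2y}\psi_k^2>0 .$$
\item If $0<\eta\le\eta_0$, $\xi>0$ and $|\xi-k|>\eta k$ for all $k\in\K_E$, then
$h(\xi)$ has no spectrum in $(-c_0\eta,c_0\eta)$.
\item For all $a,b\in\K_E$ we have $\int|\psi_a\psi_b|\le C_0\,e^{-c_0|\log(a/b)|}$.
\item For all $a\ne b$ in $\K_E$ we have $\int e^{2y}\psi_a\psi_b=0$, and this
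integral converges absolutely.
\end{enumerate}
\end{lem}

\begin{proof}
Translation by $P$ conjugates $h(\xi)$ to $h(q\xi)$. This gives the invariance of
$\K_E$, and reduces all uniform statements to a compact range of $\xi$. The
operators $h(\xi)$, $\xi>0$, form an analytic family of type (B)
\cite[Chapter VII, \S4]{Ka}. In particular they are continuous in the norm
resolvent sense, so $\K_E$ is closed in $(0,\infty)$.

A Dirichlet condition at $y=0$ does not change the essential spectrum. On the
right half-line the spectrum is then discrete, and on the left one the term
$\xi^2e^{2y}$ is a relatively compact perturbation. Hence the essential spectrum
of $h(\xi)$ is contained in $\sigma(h_E)$, which does not contain $0$. For
$k\in\K_E$, zero is therefore an isolated eigenvalue of $h(k)$. It is simple,
because the equation is in the limit point case. By analytic perturbation theory
it continues to an analytic eigenvalue $\mu(\xi)$ with an analytic normalized
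eigenfunction, and
$$\mu'(k)=2k\int e^{2y}\psi_k^2>0 .$$
Thus $k$ is isolated in $\K_E$, the set $\K_E\cap[1,q)$ is finite, and (i) holds
for small $\eta_0$.

If $\eta_0$ is small enough we also have $|\mu(\xi)|\ge v_k|\nu|/2$ in (i). Outside
the intervals $|\xi-k|<\eta_0k$, the distance from $0$ to $\sigma(h(\xi))$ has a
positive lower bound, by continuity and compactness. This gives (ii), after
decreasing $c_0$.

Next, $\psi_k$ decays exponentially in the $L^2$ sense. At $+\infty$ this holds
because $e^y\psi_k\in L^2$. At $-\infty$, choose $Y$ with
$k^2e^{2Y}<\operatorname{dist}(0,\sigma(h_E))$, so that
$\tilde h:=h_E+k^2e^{2y}1_{\{y<Y\}}$ is invertible. The function
$\tilde h\big(\zeta(y-Y+1)\psi_k\big)$ has compact support. The Combes-Thomas
estimate \cite{CT} says that the inverse of an invertible Schr\"odinger operator
with bounded potential maps compactly supported $L^2$ functions to exponentially
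decaying ones, and the claim follows. By translation invariance,
$\|e^{c_0|y+\log k|}\psi_k\|_{L^2}$ is bounded uniformly in $k\in\K_E$ if $c_0$ is
small. Since $|y+\log a|+|y+\log b|\ge|\log(a/b)|$, we obtain (iii) from the
Cauchy-Schwarz inequality.

Finally, $\psi_a$ and $\psi_b$ belong to the common form domain. Testing
$h(a)\psi_a=0$ with $\psi_b$ and $h(b)\psi_b=0$ with $\psi_a$, and subtracting, we
find $(a^2-b^2)\int e^{2y}\psi_a\psi_b=0$. This is (iv).
\end{proof}

If $\K_E$ is empty, $T_0$ is invertible by (ii), and so is $T$ for small $\delta$.
Such energies need no further attention. We therefore assume that all the sets
$\K_E$ are nonempty.

\subsection{The second perturbation}

Let $\K:=\bigcup_{E\in\mathcal E}\K_E$. This is a finite union of two-sided
geometric progressions of ratio $q$. For a parameter $Z\ge1$, and with $\zeta$ as
in Section \ref{sec:lowproof}, set
\begin{equation}\label{W}
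W(x,y):=\sum_{c\in\K}w_c(y)\cos(2cx),\qquad
w_c(y):=c^2e^{2y}\,\zeta\!\left(\frac{c\,e^y}{Z}\right).
\end{equation}
Only the terms with $ce^y\le Z$ contribute. Summing geometric series, we get
\begin{equation}\label{sumw}
\sum_{c\in\K}w_c(y)\le\sum_{c\in\K,\ ce^y\le Z}(ce^y)^2\le CZ^2\qquad\forall y\in\R .
\end{equation}
Any $j$ derivatives along $\partial_y$ and $e^y\partial_x$ of the $c$-th term of
\eqref{W} are bounded by $C_jZ^j(ce^y)^2\,1_{\{ce^y\le Z\}}$. Hence $W$ is smooth
and $\|W\|_{C^\ell}<\infty$.

For $E\in\mathcal E$, $a,b\in\K_E$ and $c\in\K$ put
$$m(a,b,c):=\int w_c\,\psi_a\psi_b\,\rd y .$$
For $\eta\ge0$ we say that $(a,b,c)$ is \emph{$\eta$-resonant} if $a,b,c$ are not
all equal and
$$\min\big\{\,|a+b-2c|\,,\ \big||a-b|-2c\big|\,\big\}\le\eta\,(a+b).$$
Let $S_\eta(a)$ be the sum of $|m(a,b,c)|$ over all pairs $(b,c)$ such that
$(a,b,c)$ is $\eta$-resonant. The next lemma is the core of the proof.

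\begin{lem}[Resonances are negligible]\label{lem:res}
There exist $Z\ge1$, $m_*>0$ and $\eta_1>0$ such that, for all $E\in\mathcal E$,
$a\in\K_E$ and $\eta\le\eta_1$,
$$m(a,a,a)\ge4m_*\qquad\text{and}\qquad S_\eta(a)\le m_* .$$
\end{lem}

\begin{proof}
We have $m(qa,qb,qc)=m(a,b,c)$, so only finitely many pairs $(E,a)$ have to be
considered. Let $m_*:=\frac1{16}\min v_a$, the minimum being taken over these pairs.

\smallskip
\noindent$\bullet$ \textsc{Step 1: exact resonances are finite in number}. Fix $E$
and $a$. If $(a,b,c)$ is $0$-resonant, then $2c=a+b$ or $2c=|a-b|$. Here $b\ne a$,
since otherwise $c=a$ as well. Suppose that there are infinitely many such pairs
$(b,c)$. Then $b\to0$ or $b\to\infty$ along a sequence of them, and accordingly
$2c/a\to1$ or $2c/b\to1$. But the set $\{2k/k':k,k'\in\K\}$ is a finite union of
geometric progressions, so it has no accumulation point in $(0,\infty)$. Hence
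eventually $2c=a$ in the first case and $2c=b$ in the second one. This forces
$b=2a$, respectively $b=a/2$, which is a contradiction.

\smallskip
\noindent$\bullet$ \textsc{Step 2: the choice of $Z$}. By dominated convergence and
Lemma \ref{lem:chan} (i), (iv),
$$\lim_{Z\to\infty}m(a,a,a)=\frac{v_a}2\ge8m_*,\qquad
\lim_{Z\to\infty}m(a,b,c)=c^2\!\int e^{2y}\psi_a\psi_b=0\quad\text{if }b\ne a .$$
The set of $0$-resonant triples does not depend on $Z$. By Step 1 we can fix $Z$
such that $m(a,a,a)\ge4m_*$ and $S_0(a)\le m_*/2$ for all our pairs $(E,a)$.

\smallskip
\noindent$\bullet$ \textsc{Step 3: near resonances}. With $Z$ fixed, \eqref{sumw}
and Lemma \ref{lem:chan} (iii) give
\begin{equation}\label{abs}
\sum_{b\in\K_E}\sum_{c\in\K}|m(a,b,c)|\le CZ^2\sum_{b\in\K_E}\int|\psi_a\psi_b|<\infty .
\end{equation}
As $\eta\downarrow0$, the set of $\eta$-resonant triples decreases to the set of
$0$-resonant ones. Hence $S_\eta(a)\to S_0(a)$, and the lemma follows.
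\end{proof}

\subsection{Closing the channels: Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ be as in Lemma \ref{lem:res} and $\rho:=\rho_0+\delta W$. For small
$\delta>0$, \eqref{close} holds. Fix $E\in\mathcal E$. We show that
$T=T_0-\delta EW$ is invertible for all sufficiently small $\delta>0$. Since
$\mathcal E$ is finite, one value of $\delta$ then works for all the energies. We
set
$$\eta:=\delta^{2/3}$$
and assume $\eta\le\min\{\eta_0,\eta_1\}$. The constants below may depend on
$\rho_0$, $\mathcal E$ and $Z$, but not on $\delta$.

\smallskip
\noindent$\bullet$ \textsc{Step 1: reduction to the channels}. For $a\in\K_E$ let
$J_a:=\{\xi\in\R:\big||\xi|-a\big|\le\eta a\}$, and let $J$ be the disjoint union
of these sets. We work on the Fourier side in $x$ and define isometries
$U,U_0:L^2(J)\to L^2(\R^2)$ by
$$(Uf)(\xi,y):=f(\xi)\,\psi_{|\xi|}(y),\qquad(U_0f)(\xi,y):=f(\xi)\,\psi_a(y)
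\qquad\text{for }\xi\in J_a ,$$
both being zero for $\xi\notin J$. Let $\mathcal D$ be the operator of
multiplication by $v_a(|\xi|/a-1)$ on $J_a$. By Lemma \ref{lem:chan} (i),
\begin{equation}\label{approx}
\|U-U_0\|\le C_0\eta,\qquad\|U^*T_0U-\mathcal D\|\le C_0\eta^2 .
\end{equation}
The orthogonal projection $\Pi:=1-UU^*$ commutes with $T_0$. By Lemma
\ref{lem:chan} (i) and (ii), $T_0$ is invertible on the range of $\Pi$, with
inverse of norm at most $1/(c_0\eta)$. Since $\delta/\eta\to0$, the operator
$\Pi T\Pi$ is also invertible there, with inverse of norm at most $2/(c_0\eta)$.
Consequently $T$ is invertible if and only if the Schur complement
$$\mathcal F:=U^*TU-\delta^2E^2\,U^*W\Pi\,(\Pi T\Pi)^{-1}\,\Pi WU$$
is invertible on $L^2(J)$. With $\mathcal B:=U_0^*WU_0$, \eqref{approx} gives
\begin{equation}\label{schur}
\|\mathcal F-(\mathcal D-\delta E\mathcal B)\|
\le C\left(\eta^2+\delta\eta+\frac{\delta^2}\eta\right)\le C\,\delta^{4/3}.
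\end{equation}

\smallskip
\noindent$\bullet$ \textsc{Step 2: the couplings}. Let $\Theta_s$ denote
translation by $s$ in the variable $\xi$. Multiplication by $\cos(2cx)$ becomes
$\frac12(\Theta_{2c}+\Theta_{-2c})$. With respect to
$L^2(J)=\bigoplus_aL^2(J_a)$, the blocks of $\mathcal B$ are therefore
$$\mathcal B_{ab}=\frac12\sum_{c\in\K}m(a,b,c)\;1_{J_a}(\Theta_{2c}+\Theta_{-2c})1_{J_b},$$
and the series converges in norm by \eqref{abs}. Write
$\mathcal B=\mathcal B^0+\mathcal B^1$, where $\mathcal B^0$ consists of the terms
with $a=b=c$.

Any other term vanishes unless $|\xi-\xi'|=2c$ for some $\xi\in J_a$ and
$\xi'\in J_b$, and this implies that $(a,b,c)$ is $\eta$-resonant. Hence
$\|\mathcal B^1_{ab}\|$ is at most the sum of $|m(a,b,c)|$ over the $c$ for which
$(a,b,c)$ is $\eta$-resonant. This bound is symmetric in $a$ and $b$. Schur's test
and Lemma \ref{lem:res} yield
\begin{equation}\label{B1}
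\|\mathcal B^1\|\le\sup_aS_\eta(a)\le m_* .
\end{equation}

\smallskip
\noindent$\bullet$ \textsc{Step 3: invertibility}. The operator
$\mathcal D-\delta E\mathcal B^0$ preserves each space $L^2(J_a)$. It acts on the
pair $\big(f(a+s),f(-a+s)\big)$, $|s|\le\eta a$, through the symmetric matrix
$$\begin{pmatrix}v_as/a&-\frac12\delta E\,m(a,a,a)\\[2pt]
-\frac12\delta E\,m(a,a,a)&-v_as/a\end{pmatrix}.$$
The square of this matrix is the identity multiplied by
$$\Big(\frac{v_as}a\Big)^2+\frac14\,\delta^2E^2m(a,a,a)^2\ge(2\delta Em_*)^2 .$$
Thus $\mathcal D-\delta E\mathcal B^0$ is invertible, with inverse of norm at most
$(2\delta Em_*)^{-1}$. By \eqref{schur} and \eqref{B1}, $\mathcal F$ differs from
it by at most $\delta Em_*+C\delta^{4/3}$, which is smaller than $2\delta Em_*$
for small $\delta$. So $\mathcal F$ is invertible, and $E\notin\sigma(g)$.

\smallskip
\noindent$\bullet$ \textsc{Step 4: the gaps are distinct}. Let $E'\ge1/4$ and let
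$u$ be a $\tau$-quasimode of $g_0$ at $E'$. We have
$$(\Delta_g+E')u=\rho^{-1}\big[(\Delta+E')u+E'(\rho-1)u\big],\qquad|\rho-1|\le\varepsilon\le1/2 .$$
Hence $u$, and each of its images under the isometries of $g_0$, is a
$2(\tau+\varepsilon E')$-quasimode of $g$. Letting $\tau\to0$ we obtain
$\operatorname{dist}(E',\ess(g))\le2\varepsilon E'$. We are free to decrease
$\varepsilon$ at the start. We may therefore assume that $\ess(g)$ meets each of
the intervals $(1/4,E_1),(E_1,E_2),\dots,(E_N,\infty)$. This completes the proof.
\end{proof}

\section{Comments and open problems}\label{sec:com}

\noindent$\bullet$ {\bf Infinitely many gaps at high energy.} In Corollary
\ref{cor:main} the surface depends on $E_0$. We do not know whether there is one
simply connected manifold satisfying \eqref{pinch} whose spectrum contains no
half-line. Our construction cannot simply be iterated, because $W$ destroys the
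invariance in $x$ on which Lemma \ref{lem:chan} relies.

\medskip

\noindent$\bullet$ {\bf Higher dimensions.} We have not settled (Q2) for $n\ge3$.
The frequencies at which an eigenvalue crosses the gap then fill spheres of
dimension $n-2$. Unlike the pair $\{-k,k\}$, the two halves of such a sphere are
not translates of each other, so Step 3 above has no direct analogue.

\medskip

\noindent$\bullet$ {\bf Compact quotients.} The metrics of Theorem \ref{thm:main}
single out a point at infinity. We make no claim about gaps above $\lambda_0$ for
universal covers of closed manifolds.

\medskip

\noindent$\bullet$ {\bf Potentials.} The proof of Theorem \ref{thm:main} applies,
with only notational changes, when the term $-E\rho$ in \eqref{T} is replaced by
$V-E$. Hence any finite set of energies can be removed from the spectrum of
$-\Delta+V$ on $\HH^2$ by a smooth potential $V$ with $\|V\|_{C^\ell}\le\varepsilon$.

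\medskip\noindent{\it Mathematics Subject Classification}: 58J50, 35P05, 53C20, 34L05.

\noindent{\it Keywords and phrases}: Cartan-Hadamard manifolds, pinched curvature,
essential spectrum, spectral gaps, universal covers.

\end{document}
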